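\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\e}{\epsilon}

\title{The ``Most informative boolean function'' conjecture\\ for high noise, by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Samorodnitsky's theorem that the Courtade--Kumar
inequality $I(f(X);Y)\le 1-H(\e)$ holds for every boolean function $f$, balanced or not,
when the noise $\e$ is close to $1/2$. The proof covers $5/12\le\e\le 7/12$.

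\noindent We condition on the bit $f(Y)$ and bound the two terms of the chain rule through
the correlation of $f(X)$ and $f(Y)$. The only tools are Parseval's identity and
one-variable calculus.
\end{abstract}

\section{Introduction}

The subject of this note is the following conjecture of Courtade and Kumar \cite{CK}.

Choose $X$ uniformly from $\cube$, and let $Y$ be the output of a memoryless binary
symmetric channel with input $X$ and crossover probability $\e$. Write $H$ for the binary
entropy function, in bits.

\begin{conjecture}\label{cnj}
Every $f:\cube\to\{0,1\}$ satisfies
\[
I\big(f(X);Y\big)\ \le\ 1-H(\e).
\]
\end{conjecture}

The dictators, $f(x)=x_i$ and $f(x)=1-x_i$, attain the bound.

Samorodnitsky \cite{S15,S16} proved the conjecture for all $\e$ in a neighbourhood of $1/2$
that does not depend on $n$. Building on \cite{OSW}, he used hypercontractivity and the
Friedgut--Kalai--Naor theorem \cite{FKN} to reduce to functions close to a dictator, and
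treated these with a new inequality for the entropy of a noisy function. Javanmard and
Woodruff \cite{JW} sharpened the high-noise estimates, and Yu \cite{Yu1,Yu2} obtained large
explicit ranges of $\e$ for balanced functions.

In 2026 several proofs of the whole conjecture appeared \cite{Chen,KS,KT,MB,OAI}. That of
Kramer and Saglam \cite{KS} is an induction on $n$ for a stronger inequality. Its induction
step rests on a series of comparison lemmas and a delicate scalar estimate. Ky and Tran
\cite[Section 3]{KT} have a separate argument for high and moderate noise. It uses entropy
contraction, a local bound around the dictators, and estimates for the first Fourier level.

These papers prove much more than we do. Our purpose is to show that the high-noise theorem
of \cite{S15} has a direct proof, which treats all functions at once and needs neither
induction nor any of the tools just listed.

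\begin{theorem}\label{thm:main}
Let $\delta=1/36$. If $(1-2\e)^2\le\delta$, then for every $n$ and every
$f:\cube\to\{0,1\}$,
\[
I\big(f(X);Y\big)\ \le\ 1-H(\e).
\]
\end{theorem}

The idea is that an observer who wants to guess $f(X)$ from $Y$ can begin by computing
$f(Y)$. For a dictator the rest of $Y$ is then useless. For any other nonconstant function,
$f(Y)$ is less correlated with $f(X)$ than it is for a dictator. We show that the rest of
$Y$ cannot make up for this loss.

\medskip\noindent{\bf Notation.} Put $\rho=1-2\e$. From here on information is measured in
nats, so the desired inequality reads $I(f(X);Y)\le\Phi(\rho)$, where
\begin{equation}\label{eq:Phi}
\Phi(\rho)\ =\ \ln 2\cdot\Big(1-H\Big(\frac{1-\rho}{2}\Big)\Big)\ =\
\int_0^\rho \frac12\ln\frac{1+s}{1-s}\,ds .
\end{equation}
Expand $f=\sum_{S\subseteq[n]}\widehat f(S)W_S$ in the characters
$W_S(x)=(-1)^{\sum_{i\in S}x_i}$. Since $\E[W_S(X)\mid Y]=\rho^{|S|}W_S(Y)$,
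\begin{equation}\label{eq:noise}
\Pr\{f(X)=1\mid Y\}\ =\ \sum_S\rho^{|S|}\widehat f(S)W_S(Y).
\end{equation}
For a nonconstant boolean $f$ let $p=\E f$ and $q=1-p$, and define
\[
w_k=\frac1{pq}\sum_{|S|=k}\widehat f(S)^2\quad(k\ge1),\qquad\qquad
\sigma=\sum_{k\ge1}w_k\rho^k .
\]
Parseval's identity gives $\sum_k w_k=1$, so $0\le\sigma\le\rho$ when $\rho\ge0$. By
\eqref{eq:noise}, $\Cov(f(X),f(Y))=pq\sigma$. Thus $\sigma$ is the correlation coefficient
of the bits $f(X)$ and $f(Y)$. Both have mean $p$, so their joint distribution is
\begin{equation}\label{eq:joint}
P_{11}=p(p+q\sigma),\qquad P_{00}=q(q+p\sigma),\qquad P_{01}=P_{10}=pq(1-\sigma).
\end{equation}

\medskip\noindent{\bf Brief overview.} As $f(Y)$ is determined by $Y$, the chain rule gives
\begin{equation}\label{eq:chain}
I\big(f(X);Y\big)\ =\ I\big(f(X);f(Y)\big)\ +\ I\big(f(X);Y\mid f(Y)\big).
\end{equation}
There is one lemma for each term. In both we assume $0\le\rho<1$ and $0<p\le1/2$.

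\begin{lemma}\label{lem:bits}
\[
I\big(f(X);f(Y)\big)\ \le\ \Phi(\sigma).
\]
\end{lemma}

\begin{lemma}\label{lem:rest}
\[
I\big(f(X);Y\mid f(Y)\big)\ \le\ \Big(\frac{q}{1-\rho}+pq\Big)\,\sigma\,(\rho-\sigma).
\]
\end{lemma}

The first lemma leaves a margin of $\Phi(\rho)-\Phi(\sigma)$. The bound in the second
vanishes at $\sigma=\rho$, linearly, just as this margin does. This is why functions close
to a dictator need no separate treatment.

Several ingredients are not new. Comparing the second moment of the noisy function with the
noise stability of $f$, as we do in \eqref{eq:var} below, is an idea of Yu \cite{Yu1},
whose high-noise argument for balanced functions is the closest earlier work.
Lemma~\ref{lem:bits} is an elementary relative of the two-function theorem of Pichler,
Piantanida and Matz \cite{PPM}. The bound \eqref{eq:level} on the first Fourier level is
equivalent to an average distance bound of Fu, Wei and Yeung \cite{FWY}, and even and odd
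Fourier levels are also separated in \cite{S15}. Lemma~\ref{lem:aux} is a reverse Pinsker
inequality of a standard kind; a sharper one is used in \cite{KS}. All of these are proved
here in the form we need. Our contribution is to combine them through \eqref{eq:chain}.

\medskip\noindent{\bf Organization.} Section~\ref{sec:main} derives Theorem~\ref{thm:main}
from the two lemmas, whose proofs occupy Sections~\ref{sec:bits} and~\ref{sec:rest}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Complementing all coordinates of $Y$ changes the sign of $\rho$ and preserves the mutual
information, so we may take $0\le\rho\le1/6$. Constant functions carry no information.
Replacing $f$ by $1-f$ if necessary, we may take $0<p\le1/2$.

Let $x^c$ denote the complement of $x$. Since $f$ is nonnegative,
\[
0\ \le\ \E_x f(x)f(x^c)\ =\ \sum_S(-1)^{|S|}\widehat f(S)^2 .
\]
Hence the odd levels carry at most half of the total weight $\sum_S\widehat f(S)^2=p$. In
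particular $pq\,w_1\le p/2$, that is,
\begin{equation}\label{eq:level}
q\,w_1\ \le\ \frac12 .
\end{equation}
As $\sigma\le w_1\rho+(1-w_1)\rho^2=\rho(1-\rho)w_1+\rho^2$, it follows that
\begin{equation}\label{eq:sigma}
q\sigma\ \le\ \frac{\rho(1-\rho)}2+\rho^2\ =\ \frac{\rho(1+\rho)}2 .
\end{equation}

For $\rho\le1/6$ we have $\frac1{1-\rho}-\frac1{1+\rho}=\frac{2\rho}{1-\rho^2}\le\frac25$.
Also $q\big(p+\frac25\big)\le\big(\frac7{10}\big)^2<\frac12$, because the two factors add up
to $\frac75$. Together with \eqref{eq:sigma}, this gives
\begin{equation}\label{eq:key}
\Big(\frac{q}{1-\rho}+pq\Big)\sigma\ \le\
\frac{q\sigma}{1+\rho}+q\Big(p+\frac25\Big)\sigma\ \le\ \frac{\rho+\sigma}2 .
\end{equation}
Now \eqref{eq:chain}, the two lemmas and \eqref{eq:key} yield
\[
I\big(f(X);Y\big)\ \le\ \Phi(\sigma)+\frac{\rho^2-\sigma^2}{2}\ =\
\Phi(\sigma)+\int_\sigma^\rho s\,ds\ \le\ \Phi(\rho),
\]
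where the last step uses $\Phi'(s)=\frac12\ln\frac{1+s}{1-s}\ge s$. \qed

\begin{remark}
For $0<\rho\le1/6$ the proof also shows that only dictators attain equality. Indeed,
$\sigma>0$ makes \eqref{eq:key} strict, so equality forces $\sigma=\rho$, that is, $w_1=1$.
Then $f$ has degree one and takes only two values, so it depends on a single coordinate.
\end{remark}

\section{Proof of Lemma~\ref{lem:bits}}\label{sec:bits}

Fix $p$, and let $J(s)$ be the mutual information of two bits whose joint distribution is
\eqref{eq:joint} with $s\in[0,1)$ in place of $\sigma$. At $s=0$ the bits are independent,
so $J(0)=0$. The marginals do not depend on $s$, so $J(s)$ is $\sum_{a,b}P_{ab}\ln P_{ab}$
plus a constant. The derivative of $P_{ab}$ in $s$ is $pq$ if $a=b$ and $-pq$ otherwise.
Using $(p+qs)(q+ps)=pq(1-s)^2+s$, we get
\[
J'(s)\ =\ pq\,\ln\frac{P_{00}P_{11}}{P_{01}P_{10}}\ =\
pq\,\ln\Big(1+\frac{s}{pq\,(1-s)^2}\Big).
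\]
For $c\ge0$ the function $v\mapsto v\ln(1+c/v)$ is nondecreasing on $v>0$, by concavity of
the logarithm. Since $pq\le1/4$,
\[
J'(s)\ \le\ \frac14\ln\Big(1+\frac{4s}{(1-s)^2}\Big)\ =\ \frac12\ln\frac{1+s}{1-s}.
\]
Integrating over $[0,\sigma]$ and comparing with \eqref{eq:Phi} gives
$J(\sigma)\le\Phi(\sigma)$. \qed

\section{Proof of Lemma~\ref{lem:rest}}\label{sec:rest}

We first need a quadratic upper bound on the binary divergence
$D(t\,\|\,r)=t\ln\frac tr+(1-t)\ln\frac{1-t}{1-r}$.

\begin{lemma}\label{lem:aux}
If $a>0$, $r\in[a,1-a]$ and $t\in[0,1]$, then
\[
D(t\,\|\,r)\ \le\ \Big(\frac1a+1\Big)(t-r)^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $0<t<1$. As a function of $t$, the divergence and its first
derivative vanish at $t=r$, and its second derivative is $\frac1t+\frac1{1-t}$. Taylor's
formula gives
\[
D(t\,\|\,r)\ =\ (t-r)^2\int_0^1(1-u)\Big(\frac1z+\frac1{1-z}\Big)\,du,
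\qquad z=(1-u)r+ut .
\]
Both $z$ and $1-z$ are at least $(1-u)a$, and one of them is at least $1/2$. So the
integrand is at most $\frac1a+2(1-u)$, which integrates to $\frac1a+1$.
\end{proof}

Consider the random variables
\[
G=\Pr\{f(X)=1\mid Y\},\qquad R=\Pr\{f(X)=1\mid f(Y)\}=\E[\,G\mid f(Y)\,].
\]
By the definition of conditional mutual information,
$I(f(X);Y\mid f(Y))=\E D(G\,\|\,R)$.

From \eqref{eq:joint} we read off $R=p+\sigma\,(f(Y)-p)$. Hence $\Var R=pq\sigma^2$.
Moreover $R\ge p(1-\sigma)$ and $1-R\ge q(1-\sigma)$, and both of these bounds are at least
$a:=p(1-\rho)$.

By \eqref{eq:noise} and Parseval's identity,
\begin{equation}\label{eq:var}
\Var G\ =\ pq\sum_{k\ge1}w_k\rho^{2k}\ \le\ pq\,\rho\sum_{k\ge1}w_k\rho^{k}\ =\
pq\,\rho\,\sigma .
\end{equation}
Since $R$ is a conditional expectation of $G$,
\[
\E\,(G-R)^2\ =\ \Var G-\Var R\ \le\ pq\,\sigma(\rho-\sigma).
\]
Lemma~\ref{lem:aux} now gives
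\[
\E D(G\,\|\,R)\ \le\ \Big(\frac1{p(1-\rho)}+1\Big)\,pq\,\sigma(\rho-\sigma)\ =\
\Big(\frac q{1-\rho}+pq\Big)\,\sigma(\rho-\sigma),
\]
which is Lemma~\ref{lem:rest}. \qed

\end{document}
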